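\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{lg}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title[A criterion for the closure relations of Newton strata]{A criterion for the closure relations of Newton strata in Iwahori double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

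\begin{document}

\begin{abstract}
Trentin and Viehmann showed that the Newton strata in an Iwahori double coset can form a stratification only if they are all equidimensional. For $\GL_n$ and sufficiently regular double cosets we give a necessary and sufficient condition, which involves only the strata of codimension at most one. When it holds, the closures are given by the dominance order. We also determine the simple unramified groups for which every double coset is stratified. Explicit examples show that equidimensionality is not sufficient, and that the Newton poset of a double coset need not be ranked.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an unramified connected reductive group over $F=\mathbb F_q(\!(t)\!)$, and let $\sigma$ be the Frobenius of $\breve F=\overline{\mathbb F}_q(\!(t)\!)$. The $\sigma$-conjugacy classes $[b]$ in $G(\breve F)$ form a partially ordered set $B(G)$. In a double coset under a hyperspecial subgroup they cut out equidimensional strata, and the closure of a stratum is the union of the strata below it \cite{V}.

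Now let $I$ be an Iwahori subgroup and $x$ an element of the extended affine Weyl group $\widetilde W$. We write $\N_{[b],x}=[b]\cap IxI$ for the Newton strata, $B(G)_x$ for the set of $[b]$ with $\N_{[b],x}\neq\emptyset$, and $[b_x]$ for the generic class. The element $x$ may or may not have the following properties.
\begin{itemize}
\item[(C)] $\overline{\N_{[b],x}}=\N_{\le[b],x}:=\bigcup_{[b']\le[b]}\N_{[b'],x}$ for every $[b]\in B(G)_x$.
\item[(S)] The closure in $IxI$ of every Newton stratum is a union of Newton strata.
\item[(E)] Every Newton stratum in $IxI$ is equidimensional.
\end{itemize}
Clearly (C) implies (S). The main theorem of Trentin and Viehmann \cite[Thm.~3.1]{TV} shows that (S) implies (E). Since G\"ortz and He \cite[Sec.~5]{GH} had found an element without property (E), it follows that (S) can fail.

On the positive side, (C) is known for ${\rm SL}_3$ by Beazley \cite{B} and for cordial elements by Mili\'cevi\'c and Viehmann \cite{MV}. The latter authors also characterize, by the dimensions of all strata, the elements which satisfy (C) and have saturated $B(G)_x$ \cite[Thm.~3.16]{MV}. Further families with good closure relations are studied in \cite{NSY} and \cite{SV}. The question of when (S) holds is pointed out as open in the introduction of \cite{MV}.

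In Theorem \ref{thm:main} we answer it for $G=\GL_n$ and all $x$ with sufficiently regular translation part, a subset of density one in $\widetilde W$. Let $m(x)$ be the number of Newton strata of codimension one in $IxI$. Let $\delta(x)$ be the difference between the virtual and the actual dimension of the affine Deligne-Lusztig variety $X_x(b_x)$, so that $x$ is cordial if and only if $\delta(x)=0$. Let $r(x)$ be the number of simple reflections in the support of the finite part $\eta(x)$ of $x$. We prove
\begin{equation}\label{eq:intro}
{\rm (S)}\iff{\rm (C)}\iff m(x)+\delta(x)=r(x).
\end{equation}
The three numbers can be read off from the two permutations attached to $x$ and the leading terms of $n-1$ minors.

If the equality holds, we obtain (C) by combining purity with a lower bound for codimensions, as in \cite{V} and \cite{MV}. The bound coming from the virtual dimension is too weak for non-cordial $x$, and we get a sharp one by degenerating the characteristic polynomial. For the converse we use the reduction method of Deligne and Lusztig. Property (S) passes to the open piece of a reduction step, but it need not pass to the closed piece. The main point is that a useful step can always be found.

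In Theorem \ref{thm:groups} we consider all unramified adjoint $F$-simple groups, with no regularity assumption. We show that (S), or equivalently (C), holds for every $x$ precisely for the Weil restrictions of $\PGL_2$, for $\PGL_3$ and for $\PU_3$. In Section \ref{sec:ex} we show that (E) does not imply (S), already for $\GL_4$. We also give an element for $\GL_5$ such that $B(G)_x$ has maximal chains of different lengths, which settles a question left open in \cite[Rem.~3.2]{TV}.

We do not prove a criterion for individual $x$ close to the walls or in other root systems. In particular, it remains open whether (S) implies (C) in complete generality.

\section{Notation and known results}\label{sec:2}

\subsection{Notation}
We use the conventions of \cite[Sec.~2]{TV}. Thus $W_0$ is the finite Weyl group, $\rho$ is the half-sum of the positive roots, and the base alcove lies in the antidominant chamber. Write $x=vt^\mu w$ with $v,w\in W_0$ and $t^\mu w$ of minimal length in $W_0x$. Then $\mu$ is dominant, and
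\[
\ell(x)=\ell(v)+\langle2\rho,\mu\rangle-\ell(w),\qquad \eta(x):=\sigma^{-1}(w)v.
\]
We denote the Newton point and the defect of $[b]$ by $\nu(b)$ and $\defect(b)$, and put $\nu_x=\nu(b_x)$. The poset $B(G)$ is ranked \cite{C}, and $\len(b,b')$ is the length of any maximal chain from $[b]$ up to $[b']$.

All subsets of $I$ or $IxI$ considered below are invariant under a congruence subgroup of $I$. Closures, irreducible components and codimensions refer to a quotient of finite type. The codimension of a set is the least codimension of its irreducible components.

\subsection{Purity and dimensions}
Topological strong purity (\cite[Sec.~2]{Ha}, see also \cite[Sec.~2.3]{TV}), applied along a maximal chain, gives the following.
\begin{itemize}
\item[(P)] Let $[b]\le[b']$. If all irreducible components of $\N_{\le[b'],x}$ have codimension at most $k$, then those of $\N_{\le[b],x}$ have codimension at most $k+\len(b,b')$.
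\end{itemize}
We also use the main result of \cite{TV} in the following form.

\begin{thm}[{\cite[Thm.~3.1(2)]{TV}}]\label{thm:TV}
If $\N_{[b],x}$ is not equidimensional, there are $[b'']>[b']\ge[b]$ such that $\overline{\N_{[b''],x}}$ meets $\N_{[b'],x}$ without containing it.
\end{thm}

By \cite[Cor.~3.12]{MV} we have $\dim X_x(b)=\ell(x)-\langle2\rho,\nu(b)\rangle-\codim\N_{[b],x}$. In particular $\langle2\rho,\nu(b)\rangle\le\ell(x)$ for $[b]\in B(G)_x$. The invariant $\delta(x)\ge0$ of the introduction is
\[
\delta(x)=\tfrac12\big(\ell(\eta(x))-\ell(x)+\langle2\rho,\nu_x\rangle-\defect(b_x)\big).
\]
As in the proof of \cite[Thm.~3.16]{MV}, He's bound by the virtual dimension \cite[Thm.~2.30]{He2} can be written as
\begin{equation}\label{eq:vd}
\codim\N_{[b],x}\ge\len(b,b_x)-\delta(x).
\end{equation}
Suppose that $\langle\alpha,\mu\rangle\ge2$ for all simple roots $\alpha$, and that $\eta(x)$ has full $\sigma$-support, that is, lies in no proper $\sigma$-stable standard parabolic subgroup. Then $IxI$ meets a basic class, and \eqref{eq:vd} is an equality for this class. See \cite[Cor.~12.2]{He1}, and \cite[Thm.~5.3]{He3} with the remarks following it.

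The next lemma is the argument used in \cite{V} and \cite{MV}.

\begin{lem}\label{lem:flat}
If $\codim\N_{[b],x}\ge\len(b,b_x)$ for all $[b]\in B(G)_x$, then $x$ satisfies {\rm(C)} and {\rm(E)}. This applies whenever $\delta(x)<1$.
\end{lem}
\begin{proof}
By (P), the components of $\N_{\le[b],x}$ have codimension at most $\len(b,b_x)$. The strata for classes $[b']<[b]$ have larger codimension. The last assertion follows from \eqref{eq:vd}.
\end{proof}

\subsection{The reduction method}\label{sec:red}
We call two decompositions indexed by $B(G)$ \emph{equivalent} if they are linked by a chain of the following operations:
\begin{itemize}
\item pullback along a homeomorphism,
\item pullback along a smooth surjection with irreducible fibers,
\item restriction from some $IyI$ to an open subset which meets every $I$-$\sigma$-conjugacy class.
\end{itemize}
Equivalent decompositions have the same non-empty strata, with the same codimensions of irreducible components. They also agree on whether the closure of one stratum meets, or contains, another. For the third operation this holds because $I$ is connected and preserves all strata and their closures.

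For example, consider the map $I\times I\to IxI$, $(i,h)\mapsto ihx\sigma(i)^{-1}$. It is a homeomorphism of $I\times I$ followed by $(i_1,i_2)\mapsto i_1xi_2$. Hence the Newton decomposition of $IxI$ is equivalent to its pullback to $I$ along $h\mapsto hx$.

We need the following version of the reduction method of \cite[Sec.~2.5]{GH}.

\begin{lem}\label{lem:DL}
Let $s$ be a simple affine reflection.
\begin{enumerate}
\item If $\ell(sx\sigma(s))=\ell(x)$, the Newton decompositions of $IxI$ and $Isx\sigma(s)I$ are equivalent.
\item If $\ell(sx\sigma(s))=\ell(x)-2$, then $IxI=U\sqcup D$ with $D$ closed and irreducible of codimension one. The Newton decomposition of $D$ is equivalent to that of $Isx\sigma(s)I$. The one of $U$ is equivalent to that of $IsxI$, and to that of $Ix\sigma(s)I$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\ell(sx)<\ell(x)$. Indeed, in (1) either $x=sx\sigma(s)$, or this holds after possibly interchanging the two elements. Let $R\cong\mathbb A^1$ be the affine root subgroup of $I$ belonging to $s$, let $\dot s$ represent $s$, and put $Z=IsxI\sigma(\dot s)$. The map $(a,g)\mapsto a\dot s\,g\,\sigma(a\dot s)^{-1}$ is an isomorphism $R\times Z\to IxI$.

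In case (1), $(a,g)\mapsto a^{-1}g\sigma(a)$ is a homeomorphism $R\times Z\to Isx\sigma(s)I$. In case (2), multiplication identifies $Z$ with $Isx\sigma(s)I\times\sigma(\dot s^{-1}R\dot s)$. The complement in $Z$ of the divisor $Isx\sigma(s)I$ is $Isx\sigma(s)I\,\sigma(\dot s)\,\sigma(R\setminus\{1\})$. This is an open subset of $IsxI$ which meets every $R$-$\sigma$-conjugacy class. The assertion on $x\sigma(s)$ follows from (1).
\end{proof}

Suppose that $x$ is not of minimal length in its $\sigma$-conjugacy class in $\widetilde W$. Then a step of type (2) becomes possible after finitely many steps of type (1) \cite[Thm.~A]{HN}. If $x$ is of minimal length, then $IxI\subseteq[x]$ \cite[Thm.~3.5]{He1}.

\section{Closure relations for $\GL_n$}\label{sec:3}
In this section $G=\GL_n$ with $n\ge3$. Let $\mathcal O$ be the ring of integers of $\breve F$, and let $I\subset\GL_n(\mathcal O)$ consist of the matrices which are upper triangular modulo $t$. Dominant coweights are then the non-decreasing ones. We write
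\[
x=vt^\mu u^{-1},\qquad\eta=\eta(x)=u^{-1}v,\qquad\gamma(\mu)=\min_i(\mu_{i+1}-\mu_i),
\]
where $u,v\in S_n$. With $[j]=\{1,\dots,j\}$, the support of $\eta$ is $\Sigma=\{j\mid u[j]\ne v[j]\}$, and $r(x)=|\Sigma|$. Let $P_b(j)$ be the sum of the $j$ smallest Newton slopes of $b$, and let $P_x=P_{b_x}$. For classes with the same end point, $[b]\le[b']$ means $P_b\ge P_{b'}$.

\begin{thm}\label{thm:main}
Let $\gamma(\mu)\ge n^3$. Then $m(x)+\delta(x)\ge r(x)$, and the following are equivalent.
\begin{enumerate}
\item The closure of every Newton stratum in $IxI$ is a union of Newton strata.
\item $\overline{\N_{[b],x}}=\N_{\le[b],x}$ for all $[b]\in B(G)_x$.
\item $m(x)+\delta(x)=r(x)$.
\end{enumerate}
In this case each non-empty $\N_{[b],x}$ is pure of codimension
\[
\len(b,b_x)-\#\{j\mid P_b(j)>P_x(j)\}+\#\{[b']\ge[b]\mid\codim\N_{[b'],x}=1\}.
\]
\end{thm}

\begin{rem}
We will see that condition (3) depends only on $(u,v)$, and that it implies (2) as soon as $\gamma(\mu)\ge4$. We have not tried to optimize the bound $n^3$, which enters in the opposite direction.
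\end{rem}

The proof takes up the rest of this section.

\subsection{Newton strata and minors}
For $A,B\subseteq[n]$ of equal size, let $\Delta_{A,B}$ be the minor with rows $A$ and columns $B$. Its least valuation $w(A,B)$ on $I$ is the minimum, over all bijections $\phi:A\to B$, of $\#\{p\mid\phi(p)<p\}$. This number changes by at most one if we replace one element of $A$ or of $B$, or if we add one element to each. For $1\le j<n$ and $h\in I$ let
\[
f_j=\Delta_{u[j],v[j]},\qquad w_j=w(u[j],v[j]),\qquad\lambda_j(h)=\val f_j(h)-w_j.
\]
For $\lambda\in\mathbb N^{n-1}$ put $|\lambda|=\sum\lambda_j$ and
\[
Y_\lambda=\{h\in I\mid\lambda(h)=\lambda\},\qquad Y_{\ge\lambda}=\{h\in I\mid\lambda_j(h)\ge\lambda_j\text{ for all }j\}.
\]
These sets do not depend on $\mu$.

\begin{lem}\label{lem:minors}
Let $k\ge1$ be an integer with $\gamma(\mu)\ge2k+2$. Then $P_x(j)=\mu_1+\dots+\mu_j+w_j$. For all $h\in I$, the class $[b]$ of $hx$ satisfies
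\[
\min\big(P_b(j)-P_x(j),k\big)=\min\big(\lambda_j(h),k\big).
\]
\end{lem}
\begin{proof}
The number $P_b(j)$ is the smallest slope of $\bigwedge^j(u^{-1}hvt^\mu)\,\sigma$. The entry of this matrix at $(A,B)$ is $\pm\Delta_{uA,vB}(h)t^{\mu(B)}$, where $\mu(B)=\sum_{a\in B}\mu_a$. Put $P=\mu([j])+w_j$ and $\|A\|=|A\setminus[j]|$. The entry has valuation at least $P-\|A\|+(2k+1)\|B\|$.

We conjugate by the diagonal matrix with entries $t^{(k+1)\|A\|}$ and divide by $t^P$. The entry at $(A,B)$ then has valuation at least $k(\|A\|+\|B\|)$. So modulo $t^k$ only the diagonal entry $\pm t^{-w_j}f_j(h)$ at $([j],[j])$ can be non-zero. The smallest slope of the new matrix is therefore $\lambda_j(h)$ if $\lambda_j(h)<k$, and is at least $k$ otherwise. Taking $h$ generic gives $P=P_x(j)$.
\end{proof}

The formula for $P_x$ is a version of the one in \cite{M}. From now on let $\gamma(\mu)\ge4$. Then the slopes of $P_x$ are integers, and consecutive ones differ by at least two. For $[b]\le[b_x]$ we put $\lambda_j(b)=\lceil P_b(j)\rceil-P_x(j)$. By Chai's formula \cite[Thm.~7.4]{C} we have $\len(b,b_x)=|\lambda(b)|$.

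Let $\pi=\eta^{-1}=v^{-1}u$. We write $a\prec a'$ if $(a,a')$ is an inversion of $\pi$, that is, if $a<a'$ and $\pi(a)>\pi(a')$. This is a partial order on $[n]$. Let $\iota$ be the number of pairs $a\prec a'$ with $u(a)>u(a')$. Then $\ell(v)=\ell(u)+\ell(\eta)-2\iota$, and hence
\begin{equation}\label{eq:delta}
\delta:=\delta(x)=\iota-\sum_jw_j.
\end{equation}

\begin{lem}\label{lem:deep}
For every $\lambda$ we have $\codim Y_{\ge\lambda}\ge|\lambda|-\delta$. If $\lambda_j\ge\lfloor n^2/4\rfloor$ for $j\in\Sigma$ and $\lambda_j=0$ for $j\notin\Sigma$, then $Y_\lambda$ is non-empty of codimension $|\lambda|-\delta$.
\end{lem}
\begin{proof}
For the first assertion, choose $\gamma(\mu)$ large and combine Lemma \ref{lem:minors} with \eqref{eq:vd}.

For the second we use the Iwahori factorization $u^{-1}hu=yzz'$ in $u^{-1}Iu$. Here $y$ is lower triangular, both $z'$ and $\eta^{-1}z'\eta$ are upper unitriangular, and $z=1+\sum_{a\prec a'}z_{aa'}E_{aa'}$. The entry $z_{aa'}$ runs through $t\mathcal O$ if $u(a)>u(a')$, and through $\mathcal O$ otherwise. Up to a unit, $f_j(h)=\Delta_{[j],\eta[j]}(z)$. If we give $z_{aa'}$ the degree $a'-a$, this minor is homogeneous of degree
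\[
d_j=\sum_{a\le j}(\eta(a)-a)\le j(n-j).
\]
Moreover $\sum_jd_j=\sum_aa(a-\eta(a))=\sum_{a\prec a'}(a'-a)$.

The conditions $z_{aa'}\in t^{a'-a}\mathcal O$ thus define an irreducible closed subset of $I$ of codimension $\sum_jd_j-\iota$, on which $\val f_j\ge d_j$. In this subset $Y_{\ge\lambda}$ is cut out by $\sum_j(w_j+\lambda_j-d_j)$ equations, and $h=1$ satisfies all of them. By \eqref{eq:delta} we obtain $\codim Y_{\ge\lambda}\le|\lambda|-\delta$. By the first assertion, $Y_{\ge\lambda}\setminus Y_\lambda$ has codimension greater than $|\lambda|-\delta$.
\end{proof}

Next we describe the strata of codimension one. Let $\bar h_{pp'}$ be the coefficient of $t^0$ in $h_{pp'}$ if $p\le p'$, and the coefficient of $t^1$ if $p>p'$. Let $h'_{pp'}$ be the following coefficient. The coefficient $\bar f_j$ of $t^{w_j}$ in $f_j$ is a polynomial in the $\bar h_{pp'}$, of degree at most one in each variable. It is a unit on $I$ if $j\notin\Sigma$, and it vanishes at $h=1$ if $j\in\Sigma$. The coefficient of $t^{w_j+1}$ in $f_j$ has the form
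\[
\sum_{p,p'}\frac{\partial\bar f_j}{\partial\bar h_{pp'}}\,h'_{pp'}+(\text{a polynomial in the }\bar h_{pp'}).
\]
Consequently,
\begin{equation}\label{eq:simple}
\text{if $\bar f_j(\bar h)=0$ and $d\bar f_j(\bar h)\ne0$, then $\lambda_j(h)=1$ for generic $h$ above $\bar h$.}
\end{equation}

Let $g$ be an irreducible factor of some $\bar f_j$, other than the units $\bar h_{pp}$. We call $\tau=\{j\mid g\text{ divides }\bar f_j\}$ the \emph{type} of $g$. For $j\in\tau$, the derivative of $\bar f_j$ with respect to a variable occurring in $g$ is non-zero and free of this variable, so it is not divisible by $g$. By \eqref{eq:simple}, the generic value of $\lambda(h)$ on $\{g=0\}$ is the indicator vector $\one_\tau$. Let $m=m(u,v)$ be the number of distinct types. By Lemma \ref{lem:minors}, for $\gamma(\mu)\ge6$ the strata of codimension one are those with polygons $P_x+\one_\tau$, and $m(x)=m$. We set
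\[
\varepsilon(u,v)=m+\delta-|\Sigma|.
\]

\subsection{Sufficiency of the criterion}
The union of all types is $\Sigma$, and for every $h$ the support of $\lambda(h)$ is a union of types. For $A\subseteq\Sigma$ let $m_A$ be the number of types contained in $A$. For $\lambda$ with support $A$ we put
\[
c(\lambda)=|\lambda|-|A|+m_A=m_A+\sum_{j\in A}(\lambda_j-1).
\]
This function is strictly increasing on the set of $\lambda$ whose support is a union of types.

\begin{lem}\label{lem:ci}
We have $\varepsilon(u,v)\ge0$. Suppose that $\varepsilon(u,v)=0$, and let $A$ be a union of types. Then $Y_{\ge\one_A}$ is the zero set of $m_A$ functions on $I$, and $\codim Y_{\ge\lambda}\ge c(\lambda)$ for every $\lambda$ with support $A$.
\end{lem}
\begin{proof}
Let $E_\tau\subset I$ be the hypersurface defined by the product of all factors of type $\tau$. Give the coefficient of $t^l$ in $h_{pp'}$ the degree $nl+p'-p$. This degree is positive except for the $\bar h_{pp}$, where it is zero. The grading defines an action of $\mathbb G_m$ on $I$, which we combine with left multiplication by constant diagonal matrices. All coefficients of the $f_j$ are semi-invariant for this torus action, and $1$ lies in the closure of every orbit. Hence $1$ lies in every $E_\tau$ and in every irreducible component of every $Y_{\ge\lambda}$.

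If $m'$ types cover $\Sigma$, the intersection of the corresponding $E_\tau$ is a non-empty subset of $Y_{\ge\one_\Sigma}$ of codimension at most $m'$. Lemma \ref{lem:deep} gives $m'\ge|\Sigma|-\delta$. In particular $\varepsilon(u,v)\ge0$.

Now let $\varepsilon(u,v)=0$. Then no proper subset of the types covers $\Sigma$. So every type $\tau$ contains an index $j$ which lies in no other type, and $E_\tau=\{\bar f_j=0\}$. It follows that $Y_{\ge\one_A}=\bigcap_{\tau\subseteq A}E_\tau$.

Finally, let $Z$ be an irreducible component of $Y_{\ge\lambda}$. Its intersection with the $m-m_A$ hypersurfaces $E_\tau$, $\tau\not\subseteq A$, contains $1$ and lies in $Y_{\ge\lambda+\one_{\Sigma\setminus A}}$. Lemma \ref{lem:deep} gives
\[
\codim Z+m-m_A\ge|\lambda|+|\Sigma|-|A|-\delta=|\lambda|-|A|+m.\qedhere
\]
\end{proof}

Lemma \ref{lem:minors} describes only the strata near $[b_x]$. The next estimate holds for all of them. The idea of comparing $\sigma$-conjugation with ordinary conjugation through the reduction method is due to He, see \cite{He4} and \cite{He5}.

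\begin{lem}\label{lem:degen}
For $[b]\in B(G)_x$ we have $\codim\N_{[b],x}\ge\codim Y_{\ge\lambda(b)}$.
\end{lem}
\begin{proof}
For $y\in\widetilde W$ let $\N'_{[b],y}$ be the set of $g\in IyI$ such that the valuations of the eigenvalues of $g$ are the slopes of $b$. The equivalences of Section \ref{sec:red}, including Lemma \ref{lem:DL}, hold for these decompositions as well. One replaces $\sigma$ by the identity in the proofs.

Each non-empty $\N'_{[b],y}$ contains a matrix $g$ over some $\mathbb F_{q^k}(\!(t)\!)$. For such $g$, the valuations of the eigenvalues are the slopes of the $\sigma^k$-linear map $g\sigma^k$. If $y$ is of minimal length in its conjugacy class, then \cite[Thm.~3.5]{He1} over $\mathbb F_{q^k}(\!(t)\!)$ shows that $IyI=\N'_{[y],y}$. So $\codim\N_{[b],y}$ and $\codim\N'_{[b],y}$ satisfy the same recursion with the same initial values, and are therefore equal.

If $hx\in\N'_{[b],x}$, then for every $j$ the series
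\[
\tr\textstyle\bigwedge^j(hx)=\displaystyle\sum_{|A|=j}\pm\Delta_{uA,vA}(h)\,t^{\mu(A)}
\]
has valuation at least $P_x(j)+\lambda_j(b)$. We use the grading from the proof of Lemma \ref{lem:ci}. The coefficient of $t^l$ in the summand for $A$ is homogeneous of degree
\[
nl-\sum_{a\in A}\big(n\mu_a+u(a)-v(a)\big).
\]
Since $n\mu_a+u(a)-v(a)$ is strictly increasing in $a$, this degree is strictly largest for $A=[j]$.

Fix the values of the $\bar h_{pp}$, so that the remaining variables have positive degree. The equations of $Y_{\ge\lambda(b)}$ are then highest degree parts of equations satisfied by $\{h\mid hx\in\N'_{[b],x}\}$. Passing to highest degree parts does not decrease the dimension of a zero set. As this holds for all values of the $\bar h_{pp}$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:suff}
Let $\varepsilon(u,v)=0$ and $\gamma(\mu)\ge4$. For every $[b]\in B(G)_x$, the stratum $\N_{[b],x}$ is dense in $\N_{\le[b],x}$ and pure of codimension $c(\lambda(b))$.
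\end{prop}
\begin{proof}
We apply Lemma \ref{lem:minors} with $k=1$. It shows that the support $A$ of $\lambda(b)$ is a union of types, and that $P_b\ge P_x+\one_A$. The polygon $P_x+\one_A$ is convex, so it belongs to a class $[b_A]\ge[b]$, and the pullback of $\N_{\le[b_A],x}$ to $I$ is $Y_{\ge\one_A}$. By Lemma \ref{lem:ci} its components have codimension at most $m_A$. By (P), the components of $\N_{\le[b],x}$ have codimension at most $m_A+\len(b,b_A)=c(\lambda(b))$.

On the other hand, Lemmas \ref{lem:ci} and \ref{lem:degen} give $\codim\N_{[b'],x}\ge c(\lambda(b'))$ for all $[b']\in B(G)_x$. For $[b']<[b]$ this bound exceeds $c(\lambda(b))$. Both assertions follow.
\end{proof}

\subsection{Necessity of the criterion}
A \emph{violation} is a pair of classes such that $\overline{\N_{[b],x}}$ meets $\N_{[b'],x}$ without containing it. Its \emph{size} is $\max_j(P_{b'}(j)-P_x(j))$. By Lemma \ref{lem:minors}, the existence of a violation of size at most $N\in\mathbb N$ depends only on $(u,v)$, provided that $\gamma(\mu)\ge2N+4$. We may therefore take $\gamma(\mu)$ as large as we like while constructing violations, as long as we keep track of their size.

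We encode $(u,v)$ by the permutation $\pi$ together with an arrangement of the \emph{labels} $1,\dots,n$ on an oriented circle, with the label $a$ at position $u(a)\in\mathbb Z/n$. For $s=(p\ p+1)$, passing from $x$ to $sxs$ keeps $\pi$ and interchanges the labels at positions $p$ and $p+1$.

A \emph{free move} is a rotation of the circle, or an interchange of two neighboring labels which are incomparable for $\prec$. A rotation is realized by conjugation with an element normalizing $I$, which changes $\mu$ by a bounded amount. After a rotation, an interchange is a step as in Lemma \ref{lem:DL}(1). So free moves preserve $\pi$, $\varepsilon$ and the sizes of violations.

An inversion $i\prec i'$ is \emph{available} if free moves can place $i'$ immediately after $i$. We call a label \emph{isolated} if it is comparable to no other label. Moving a single label along the circle shows the following.
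\begin{itemize}
\item[($*$)] If $a$ is minimal and not isolated, and $a'$ is the first label after $a$ which is comparable to $a$, then $a\prec a'$ is available. Symmetrically, if $a'$ is maximal and not isolated, and $a$ is the last label before $a'$ which is comparable to $a'$, then $a\prec a'$ is available.
\end{itemize}

For an inversion $i\prec i'$ put $\pi'=\pi\circ(i\ i')$ and
\[
e=\#\{a\mid i\prec a\prec i'\},\qquad K=\supp\pi\setminus\supp\pi'.
\]
Then $\ell(\pi')=\ell(\pi)-2e-1$. We call the inversion \emph{separating} if $K\ne\emptyset$. We have $j\in K$ exactly if $i$ is the only element of $[j]$ with $\pi(i)>j$, and $i'$ is the only element outside $[j]$ with $\pi(i')\le j$. This description has three consequences.
\begin{itemize}
\item There are at most $n-1$ separating inversions.
\item For a separating inversion, $i$ is minimal and $i'$ is maximal for $\prec$.
\item If $j<j'$ lie in $K$, then $i\prec a\prec i'$ for all $j<a\le j'$. Hence $e\ge|K|-1$.
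\end{itemize}
We call the inversion \emph{tight} if $e=\max(|K|-1,0)$. Being separating and being tight do not depend on the arrangement.

Let $i\prec i'$ be available. After free moves we have $u(i)=p$ and $u(i')=p+1$ for some $p<n$. For $s=(p\ p+1)$ we then get $\ell(sxs)=\ell(x)-2$, and $IxI=U\sqcup D$ as in Lemma \ref{lem:DL}(2). The open piece $U$ corresponds to the pair $(u,sv)$, with permutation $\pi'$. The divisor $D$ corresponds to $(su,sv)$, with permutation $\pi$.

The strata of codimension one in $IxI$ are those of $U$, together with the one for $[b_{sxs}]$ if $[b_{sxs}]\ne[b_x]$. So $m'=m(u,sv)$ equals $m$ or $m-1$, and $P_{sxs}(j)-P_x(j)\in\{0,1\}$ for all $j$. Since $[b_{sx}]=[b_x]$, we have $\delta(sx)=\delta-e$. Thus
\begin{equation}\label{eq:rec}
\varepsilon(u,v)=\varepsilon(u,sv)+(m-m')+e-|K|.
\end{equation}

\begin{lem}\label{lem:step}
Let $i\prec i'$ be available.
\begin{enumerate}
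\item If it is separating, then $D$ is a union of Newton strata and $m=m'+1$.
\item If it is not tight, then $\varepsilon(u,v)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\in K$. By Lemma \ref{lem:minors}, the locus in $IxI$ where $P_b(j)>P_x(j)$ is closed and non-empty of codimension one. By the same lemma applied to $sx$, it does not meet $U$. Hence it is equal to $D$, which proves (1). Assertion (2) follows from (1), \eqref{eq:rec} and $\varepsilon(u,sv)\ge0$.
\end{proof}

Let $o(u,v)\le n-1$ be the number of separating inversions $i\prec i'$ for which some $a$ with $i\prec a\prec i'$ lies on the arc from $i'$ to $i$. Free moves do not change this number. Put $M=\lfloor n^2/4\rfloor+1$.

\begin{prop}\label{prop:nec}
If $\varepsilon(u,v)>0$, there is a violation of size at most
\[
M+(n-1)(\ell(\pi)-1)+o(u,v).
\]
\end{prop}
\begin{proof}
We use induction on $\ell(\pi)$, and for fixed $\pi$ on $o(u,v)$. Since $\varepsilon(u,v)>0$ we have $\pi\ne1$, so by ($*$) there is an available inversion. A violation in an open piece $U$ is a violation in $IxI$ of the same size. Hence we are done by induction if $\varepsilon(u,sv)>0$ for some available inversion. We assume that this never happens. By \eqref{eq:rec} and Lemma \ref{lem:step}(1), no available separating inversion is then tight.

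\smallskip
\emph{Case 1: some available inversion is not separating.} Let $[b]$ be the class with polygon $P_x+M\one_\Sigma$. Lemma \ref{lem:deep} applies to this class for each of $x$, $sx$ and $sxs$. So $\N_{[b],x}$ meets both $U$ and $D$, and
\[
\codim(\N_{[b],x}\cap U)=\codim\N_{[b],x}+e.
\]
If $e>0$, then $\N_{[b],x}$ is not equidimensional. Theorem \ref{thm:TV} gives a violation of size at most $M$.

If $e=0$, then \eqref{eq:rec} forces $m=m'+1$. So the stratum of $[b_{sxs}]$ has codimension one, while its intersection with $U$ is empty or of larger codimension. If this intersection is non-empty, Theorem \ref{thm:TV} gives a violation of size at most one. If it is empty, the closure of the stratum is $D$, which meets $\N_{[b],x}$ without containing it. This is a violation of size $M$.

\smallskip
\emph{Case 2: every available inversion is separating.} None of them is tight. Fix one, $i\prec i'$, with $i'$ immediately after $i$. It has $e\ge|K|\ge1$.

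Interchanging $i$ and $i'$ changes the cyclic order only of those triples which contain both labels. As $i$ is minimal and $i'$ is maximal, the only such triples that are chains are the $i\prec a\prec i'$. Hence $o(su,sv)=o(u,v)-1$. By Lemma \ref{lem:step}(1), $D$ is a closed union of strata. So a violation for $sxs$ is a violation for $x$, with size larger by at most one. By induction it suffices to prove $\varepsilon(su,sv)>0$. By Lemma \ref{lem:step}(2), it is enough to find an inversion which is available for $(su,sv)$ and not tight.

Suppose first that there is a minimal label $a\ne i$ which is not isolated. It is incomparable to $i$. So the first label $a'$ after $a$ which is comparable to $a$ is the same in the two arrangements. By ($*$), the inversion $a\prec a'$ is available for both. It is not tight, because it is available for $(u,v)$. The same argument applies if there is a maximal label other than $i'$ which is not isolated.

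In the remaining case, every label other than $i$ and $i'$ is isolated or lies in $Q=\{a\mid i\prec a\prec i'\}$. If $Q$ were an antichain, we would have $\ell(\pi)=2e+1$. Then $\pi$ would be the transposition $(i\ i')$, with $e=i'-i-1=|K|-1$, contradicting the fact that $i\prec i'$ is not tight. So $Q$ has elements which are not minimal in $Q$. Let $a'$ be the first of them after $i'$ on the circle.

The labels between $i'$ and $a'$ on the circle are isolated or minimal in $Q$. Suppose that one of them is comparable to $a'$, and let $a$ be the last such label. Then $a\prec a'$ is available for $(u,v)$. It is not separating since $i\prec a$, contrary to the assumption of Case 2. Thus $a'$ is incomparable to all these labels, and $i\prec a'$ is available for $(su,sv)$. This inversion is not separating, since $a'\prec i'$. Some element of $Q$ lies strictly between $i$ and $a'$ for $\prec$, so it is not tight.
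\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is part of Lemma \ref{lem:ci}. Proposition \ref{prop:suff} shows that (3) implies (2) and the formula for the codimension. Clearly (2) implies (1). If (3) fails, Proposition \ref{prop:nec} gives a violation of size at most $N=M+(n-1)\binom n2$ whenever $\gamma(\mu)\ge2N+4$. For $n\ge3$ we have $2N+4\le n^3-\frac32n^2+n+6\le n^3$, so (1) fails.
\end{proof}

\section{Groups for which every double coset is stratified}\label{sec:groups}
We return to the notation of Section \ref{sec:2}. The case of $\PGL_3$ in the next theorem is essentially due to Beazley \cite{B}. The counterexamples outside type $C_2$ follow the construction of \cite[Sec.~5]{GH} and \cite[Lem.~4.1]{TV}.

\begin{thm}\label{thm:groups}
Let $G$ be unramified, adjoint and $F$-simple. The following are equivalent.
\begin{enumerate}
\item Every $x\in\widetilde W$ satisfies {\rm(S)}.
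\item Every $x\in\widetilde W$ satisfies {\rm(C)}.
\item $G$ is $\PGL_3$, $\PU_3$, or $\Res_{F'/F}\PGL_2$ for a finite unramified extension $F'/F$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). We first show that (3) implies (2).

Let $G=\Res_{F'/F}\PGL_2$. By the main theorem of \cite{He4}, every $y\in\widetilde W$ satisfies
\[
\langle2\rho,\nu_y\rangle=\lim_{k\to\infty}\tfrac1k\,\ell\big(y*\sigma(y)*\dots*\sigma^{k-1}(y)\big),
\]
where $*$ is the Demazure product. The affine Weyl group is a product of infinite dihedral groups. In each factor, the length of the Demazure product of a word is its number of maximal runs of equal letters. Deleting one letter lowers this number by at most two. In the situation of Lemma \ref{lem:DL}(2) we therefore have
\[
\langle2\rho,\nu_x-\nu_{sx\sigma(s)}\rangle=\langle2\rho,\nu_{sx}-\nu_{sx\sigma(s)}\rangle\le2.
\]
The classes with a given Kottwitz point form a chain, on which $\langle2\rho,\nu\rangle$ takes the values $0,2,4,\dots$ or $0,1,3,\dots$. Hence $\len(b_{sx\sigma(s)},b_x)\le1$. By induction on $\ell(x)$, Lemma \ref{lem:DL} gives $\codim\N_{[b],x}\ge\len(b,b_x)$ for all $[b]\in B(G)_x$. So Lemma \ref{lem:flat} applies.

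Let $G$ be $\PGL_3$ or $\PU_3$. We use induction on $\ell(x)$. By Lemma \ref{lem:flat} we may assume $\delta(x)\ge1$. As $\ell(\eta(x))\le3$, this gives $\ell(x)\le\langle2\rho,\nu_x\rangle+1$. If $x$ is of minimal length in its $\sigma$-conjugacy class, there is only one stratum. Otherwise we may pass to the situation of Lemma \ref{lem:DL}(2) without changing $\ell(x)$ or $\nu_x$. Then $\ell(sx)\le\langle2\rho,\nu_x\rangle$, so $[b_x]$ meets no double coset of length less than $\ell(sx)$. In particular it does not meet $D$. For the same reason $sx$ cannot be reduced further, so it is of minimal length. Hence $U=\N_{[b_x],x}$, and (C) for $x$ follows from (C) for $sx\sigma(s)$.

It remains to find an $x$ without property (S) if $G$ is not listed in (3). Let $\mu$ be dominant and sufficiently regular, and let $w_0$ be the longest element of $W_0$.

Suppose first that the absolute root system is not $C_2$. Choose simple reflections $s,s'\in W_0$ which do not commute, and let $x=s'w_0t^\mu\sigma(s')$. Then $\ell(sx\sigma(s))=\ell(x)-2$. We have $\eta(x)=w_0$ and $\eta(sx)=s'ss'w_0$, so $\delta(sx)=\delta(x)-1$.

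We claim that $s'ss'w_0$ has full $\sigma$-support. Otherwise it lies in the Weyl group of a proper $\sigma$-stable standard Levi subgroup. Every positive root outside this Levi subgroup is then one of the three inversions of $s'ss'$. As $G$ is $F$-simple, these roots span the same space as all roots. So the root system has rank two and is not $G_2$. It is then $A_2$ or $C_2$, and both are excluded. This proves the claim.

By the equality case of \eqref{eq:vd}, the basic stratum of $IxI$ meets $U$, and the intersection has codimension one more than the whole stratum. By Theorem \ref{thm:TV}, property (S) fails.

Finally let $G$ be of type $C_2$. Let $s_2$ be the reflection in the long simple root, $\theta$ the highest root, and $s_0=t^{\theta^\vee}s_\theta$. Then $\ell(s_\theta)=3$, $s_\theta s_2=w_0=-1$ and $\langle2\rho,\theta^\vee\rangle=4$. With $L=\langle2\rho,\mu\rangle$, the elements
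\[
x=s_2t^\mu s_\theta,\qquad y=s_2x=t^\mu s_\theta,\qquad z=s_2xs_2=t^\mu w_0
\]
have lengths $L-2$, $L-3$ and $L-4$. So $IxI=U\sqcup D$, where $U$ corresponds to $y$ and $D$ to $z$. Both pieces meet the basic class, since $s_\theta$ and $w_0$ have full support.

Lemma \ref{lem:DL}(2) applies to $y$ and $s_0$, with $ys_0=t^{\mu-\theta^\vee}$ and $s_0ys_0=s_\theta t^{\mu-2\theta^\vee}$. The first of these double cosets is a single stratum, and for the second we use Mazur's inequality \cite{RR}. We find that for each $[b]\in B(G)_y$, the number $\langle2\rho,\nu(b)\rangle$ is either $L-4$ or at most $L-8$.

The lemma also applies to $z$ and $s_0$, so $[b_z]$ is the generic class for $zs_0=t^{\mu-\theta^\vee}s_2$. This element has length $L-5$, and $\delta(zs_0)\ge0$. Hence $L-6\le\langle2\rho,\nu_z\rangle\le L-5$, so $[b_z]$ does not meet $U$. The closure of $\N_{[b_z],x}$ is therefore $D$, which meets the basic stratum without containing it.
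\end{proof}

\section{Explicit examples}\label{sec:ex}
We use the notation of Section \ref{sec:3} and write permutations in one-line notation. In all examples $\mu$ is arbitrary with $\gamma(\mu)\ge6$. By Lemma \ref{lem:minors}, the non-empty $Y_\lambda$ with $\lambda\in\{0,1\}^{n-1}$ then correspond to Newton strata. The polynomials $\bar f_j$ are given up to units.

\begin{ex}[Non-cordial elements with property (C)]
Let $v=1$ and $u=(1\ n)$. Then $w_j=1$ and $\bar f_j=\bar h_{n1}$ for all $j$, and $\iota=2n-3$. So $m=1$, $\delta=n-2$ and $|\Sigma|=n-1$. By Proposition \ref{prop:suff}, $x$ satisfies (C).

Types may also overlap. For $u=1324$ and $v=2413$ we find $\bar f_1=\bar h_{12}$, $\bar f_2=\bar h_{12}\bar h_{34}$ and $\bar f_3=\bar h_{34}$. The types are $\{1,2\}$ and $\{2,3\}$, and $\delta=1$. Again (C) holds.
\end{ex}

\begin{ex}[Property (E) does not imply (S)]
Let $n=4$, $u=1342$ and $v=2413$. Then $\pi=3421$, $(w_j)=(0,0,1)$ and $\iota=2$, so $\delta=1$. We have $\bar f_1=\bar h_{12}$, $\bar f_2=\bar h_{12}\bar h_{34}$ and
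\[
\bar f_3=\bar h_{11}(\bar h_{32}\bar h_{44}-\bar h_{34}\bar h_{42})-\bar h_{12}(\bar h_{31}\bar h_{44}-\bar h_{34}\bar h_{41}).
\]
The types are $\{1,2\}$, $\{2\}$ and $\{3\}$, so $\varepsilon(u,v)=1$.

The failure of (S) can be seen directly. The closures of $Y_{(0,1,0)}$ and $Y_{(1,1,0)}$ are the distinct divisors $\{\bar h_{34}=0\}$ and $\{\bar h_{12}=0\}$. Since $f_2=h_{12}h_{34}-h_{14}h_{32}$, a generic point of their intersection lies in $Y_{(1,1,0)}$.

On the other hand, consider the reduction step for $s=(1\ 2)$. It belongs to the inversion $1\prec4$, which has $K=\{1\}$. By the proof of Lemma \ref{lem:step}(1), every stratum lies either in $U$ or in $D$. For $(u,sv)=(1342,1423)$ we have $(w_j)=(0,0,1)$ and $\iota=1$. For $(su,sv)=(2341,1423)$ we have $(w_j)=(1,1,1)$ and $\iota=3$. So $sx$ and $sxs$ are cordial. By Lemma \ref{lem:flat}, all Newton strata in $IxI$ are equidimensional. By \cite[Cor.~3.12]{MV}, so are all $X_x(b)$.
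\end{ex}

\begin{ex}[The poset $B(G)_x$ need not be ranked]
Let $n=5$, $u=13524$ and $v=24135$. With $g=\bar h_{11}\bar h_{52}-\bar h_{12}\bar h_{51}$ we have
\[
\bar f_1=\bar h_{12},\qquad\bar f_2=\bar h_{12}\bar h_{34},\qquad\bar f_3=\bar h_{34}\,g.
\]
The variable $\bar h_{54}$ occurs only in $\bar f_4$, and its coefficient there is a unit. By \eqref{eq:simple}, the generic values of $\lambda(h)$ on the loci $\{\bar h_{12}=0\}$, $\{g=0\}$, $\{\bar h_{34}=0\}$ and $\{\bar h_{12}=g=0\}$ are $1100$, $0010$, $0110$ and $1110$. The values $1000$ and $0100$ do not occur. Hence
\[
0000<1100<1110\qquad\text{and}\qquad0000<0010<0110<1110
\]
correspond to two chains in $B(G)_x$ with the same end points, neither of which can be refined. They have lengths two and three. Extending both by the same chain below their common lower end gives maximal chains in $B(G)_x$ of different lengths.
\end{ex}

\begin{thebibliography}{NSY}

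\bibitem[B]{B} E.~T.~Beazley, \emph{Codimensions of Newton strata for ${\rm SL}_3$ in the Iwahori case}, Math. Z. \textbf{263} (2009), 499--540.

\bibitem[C]{C} C.-L.~Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. \textbf{122} (2000), 967--990.

\bibitem[GH]{GH} U.~G\"ortz and X.~He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010), 1009--1028.

\bibitem[Ha]{Ha} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017), 1255--1277.

\bibitem[He1]{He1} X.~He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

\bibitem[He2]{He2} X.~He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, International Press, 2016, 73--135.

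\bibitem[He3]{He3} X.~He, \emph{Note on affine Deligne-Lusztig varieties}, Proceedings of the Sixth International Congress of Chinese Mathematicians, Vol.~I, Adv. Lect. Math. \textbf{36} (2017), 297--307.

\bibitem[He4]{He4} X.~He, \emph{Affine Deligne-Lusztig varieties associated with generic Newton points}, arXiv:2107.14461.

\bibitem[He5]{He5} X.~He, \emph{On affine Lusztig varieties}, arXiv:2302.03203.

\bibitem[HN]{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem[M]{M} E.~Mili\'cevi\'c, \emph{Maximal Newton points and the quantum Bruhat graph}, arXiv:1606.07478.

\bibitem[MV]{MV} E.~Mili\'cevi\'c and E.~Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori-double cosets}, Forum Math. Sigma \textbf{8} (2020), arXiv:1902.02415.

\bibitem[NSY]{NSY} S.~Nie, F.~Schremmer and Q.~Yu, \emph{Lifting Deligne-Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.

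\bibitem[RR]{RR} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compos. Math. \textbf{103} (1996), 153--181.

\bibitem[SV]{SV} F.~Schremmer and E.~Viehmann, \emph{Affine Deligne-Lusztig varieties beyond the minute case}, arXiv:2511.08879.

\bibitem[TV]{TV} S.~Trentin and E.~Viehmann, \emph{Closure relations of Newton strata in Iwahori double cosets}, arXiv:2106.07284.

\bibitem[V]{V} E.~Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. \textbf{135} (2013), 499--518.

\end{thebibliography}
\end{document}
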